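\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dM}{\partial M}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Rigidity of spin manifolds with boundary]{A short proof of Raulot's rigidity theorem for compact spin manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Raulot, by which certain solutions of a Dirac equation on the boundary of a compact spin manifold with nonnegative scalar curvature extend to parallel spinors. The Riesz representation theorem splits any boundary spinor into two pieces coming from harmonic spinors, and the theorem then reduces to the vanishing of a sum of squares. The only elliptic theory needed is regularity for the scalar Laplacian. The same proof gives the hyperbolic version, without a chirality operator.
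\end{abstract}

\maketitle

\section{Introduction}

Witten's proof of the positive mass theorem \cite{Wi} inserts a suitable harmonic spinor into the Schr\"odinger--Lichnerowicz formula and finds that it is parallel when the mass vanishes. For compact manifolds, the metric and the mean curvature of the boundary take the place of the data at infinity. Rigidity theorems in this setting were deduced from positive mass theorems by Miao \cite{Mi}, Shi and Tam \cite{ST}, and Hang and Wang \cite{HW}.

Hijazi, Montiel and Zhang \cite{HMZ} and Hijazi and Montiel \cite{HM1} worked on the compact manifold itself, using the Dirac operator $\bD$ of its boundary. Raulot \cite{Ra1} extended their rigidity results to the equation
\begin{equation}\label{de}
\bD\Phi=\frac{n-1}{2}H_0\Phi .
\end{equation}
He showed that if the scalar curvature is nonnegative and the function $H_0$ lies between $0$ and the mean curvature, then a nonzero solution comes from a parallel spinor. The precise statement is Theorem~\ref{main} below.

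Raulot's proof has two parts. He first quotes the invertibility of the Dirac operator under the MIT bag boundary condition. He then estimates the boundary term of the spinorial Reilly formula by means of the two MIT projections. The later proof of Hijazi and Montiel \cite{HM2}, for positive mean curvature, has the same two parts. In \cite{HM2}, and in the recent papers \cite{Ba3,Ra2}, invertibility is derived from the theory of first order elliptic boundary problems \cite{BB}: one needs the ellipticity of the condition, the Fredholm property, the adjoint problem and, for the operator without a mass term, a unique continuation theorem. For constant $H_0$ there is also a route through spectral boundary conditions and an index computation, see \cite[Appendix A]{Ba2} and \cite{BTW}.

In this paper we prove the theorem without any of these tools. We write the boundary spinor as
\begin{equation}\label{split}
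\Phi=\psi+\gamma(\nu)\chi ,\qquad D\psi=D\chi=0,
\end{equation}
where $\gamma(\nu)$ is Clifford multiplication by the unit normal, and we add the Reilly formulas of two spinors. Since $\gamma(\nu)$ reverses the sign of $\bD$, the terms containing $\bD$ can be eliminated. This one observation is used twice. It produces \eqref{split} from the Riesz representation theorem, and it turns \eqref{de} into the vanishing of a sum of squares. No projections are introduced, the boundary term is computed rather than estimated, and all boundary components are treated at once.

The decomposition \eqref{split} itself is known. It expresses the twisted orthogonality of Cauchy data spaces, usually obtained from the invertible double and the Calder\'on projector (see \cite[Chapters 9 and 12]{BW}, \cite{BLZ}, and \cite{BL} for Euclidean domains). We do not quote it but prove it directly. The matching condition in our proof is the one that defines the double. The use of a Weitzenb\"ock formula as a Hilbert space norm is familiar from \cite{PT,BC}, and the regularity step follows the variational Hodge theory of manifolds with boundary \cite{Mo}. Our contribution is the resulting proof of the rigidity theorem, which we have not seen elsewhere.

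The final section adapts the argument to scalar curvature bounded below by $-n(n-1)$.

\section{Geometric Preliminaries}

Throughout, $(M^n,g)$, $n\geq2$, is a compact connected Riemannian spin manifold with smooth nonempty boundary and scalar curvature $R$. Its complex spinor bundle $\Sigma M$ has a connection $\nabla$, a Clifford multiplication $\gamma$, a Dirac operator $D$ and a Hermitian product $\la\,,\ra$, linear in the first variable. The $L^2$ products are written $(\,,)_M$ and $(\,,)_{\dM}$, and $\Gamma$ denotes sections that are smooth up to the boundary.

Let $\nu$ be the inward unit normal and $H$ the mean curvature, normalized to be $1$ for the Euclidean unit ball. We set
\[
h=\frac{n-1}{2}H .
\]
The extrinsic Dirac operator $\bD$ acts on sections of $\bS=\Sigma M_{|\dM}$ and is related to $D$ by
\begin{equation}\label{bord}
\bD\psi=h\psi-\gamma(\nu)D\psi-\nabla_\nu\psi .
\end{equation}
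It is symmetric for $(\,,)_{\dM}$ and anticommutes with the unitary map $\gamma(\nu)$ (see \cite{Ba1,HMZ}). Hence
\begin{equation}\label{flip}
\big(\bD\gamma(\nu)\psi,\gamma(\nu)\varphi\big)_{\dM}=-(\bD\psi,\varphi)_{\dM}.
\end{equation}
For $\psi,\varphi\in\Gamma(\Sigma M)$, Green's formula reads
\begin{equation}\label{green}
(\psi,D\varphi)_M=(D\psi,\varphi)_M+(\gamma(\nu)\psi,\varphi)_{\dM}.
\end{equation}
Introduce the Hermitian form
\[
Q(\psi,\varphi)=\int_M\Big(\la\nabla\psi,\nabla\varphi\ra+\frac R4\la\psi,\varphi\ra\Big)+\int_{\dM}h\la\psi,\varphi\ra .
\]
Integrating $D^2=\nabla^*\nabla+R/4$ by parts and using \eqref{bord} gives the spinorial Reilly formula \cite{HMZ}:
\begin{equation}\label{reilly}
Q(\psi,\varphi)=(D\psi,D\varphi)_M+(\bD\psi,\varphi)_{\dM}.
\end{equation}

Finally, we recall the textbook regularity theorem for the Laplacian on \emph{functions} (see \cite[Chapter 4, in particular Theorem 4.18]{Mc}). Let $O$ be an open subset of $M$, possibly meeting $\dM$. Let $k\geq1$, $w\in H^1_{\rm loc}(O)$, $a\in H^{k-1}_{\rm loc}(O)$ and $b\in H^{k-1/2}_{\rm loc}(O\cap\dM)$, and consider the identity
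\begin{equation}\label{scalar}
\int_M\la dw,df\ra=\int_M a\bar f+\int_{\dM}b\bar f .
\end{equation}
Then $w\in H^{k+1}_{\rm loc}(O)$ in each of the following cases:
\begin{itemize}
\item[(N)] \eqref{scalar} holds for all $f\in C^\infty_c(O)$;
\item[(D)] $w=0$ on $\dM$, and \eqref{scalar} holds for all $f\in C^\infty_c(O)$ vanishing on $\dM$.
\end{itemize}

\section{Domains with nonnegative scalar curvature}\label{flat}

In this section we prove \cite[Theorem 1]{Ra1} in the following form.

\begin{theorem}\label{main}
Let $(M^n,g)$ be a compact connected Riemannian spin manifold with smooth boundary, such that $R\geq0$, $H\geq0$ and $H\not\equiv0$. Suppose that on some connected component $N$ of $\dM$ there are a smooth function $H_0$ with $0\leq H_0\leq H$ and a smooth spinor field $\Phi\not\equiv0$ satisfying
\[
\bD\Phi=\frac{n-1}{2}H_0\Phi .
\]
Then $\Phi$ is the restriction of a parallel spinor field on $M$, the boundary is connected, and $H=H_0$.
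\end{theorem}

The hypothesis $\Phi\not\equiv0$ is implicit in \cite{Ra1}. There $H$ is also required not to vanish identically on any component, which we do not need. We begin with the decomposition \eqref{split}.

\begin{lemma}\label{lem}
If $R\geq0$, $H\geq0$ and $H\not\equiv0$, then for every $\Phi\in\Gamma(\bS)$ there are $\psi,\chi\in\Gamma(\Sigma M)$ such that $D\psi=D\chi=0$ on $M$ and $\Phi=\psi+\gamma(\nu)\chi$ along $\dM$.
\end{lemma}

\noindent{\it Proof:} The form $Q$ defines a norm equivalent to that of $H^1(\Sigma M)$. Indeed, it is bounded by the trace theorem. If it were not coercive, Rellich's theorem would give $\varphi\neq0$ with $Q(\varphi,\varphi)=0$. This spinor would be parallel, hence nowhere zero, and $h|\varphi|^2=0$ would contradict $H\not\equiv0$. We may therefore apply the Riesz representation theorem on the closed subspace
\[
V=\{(u,v)\in H^1(\Sigma M\oplus\Sigma M)\ :\ v=\gamma(\nu)u\ \text{ along }\dM\}.
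\]
It provides $U=(u,v)\in V$ such that
\begin{equation}\label{riesz}
Q(u,u')+Q(v,v')=(\Phi,u')_{\dM}\qquad\text{for all }(u',v')\in V.
\end{equation}

We check that $U$ is smooth. Near any point, choose a smooth orthonormal frame $(s_j)$ of $\Sigma M\oplus\Sigma M$ such that, along $\dM$, each $s_j$ either lies in the graph of $\gamma(\nu)$ or is orthogonal to it. Write $U=\sum w_js_j$ and $\la\nabla U,s_j\ra=dw_j+\theta_j$, where $\theta_j=\sum_lw_l\la\nabla s_l,s_j\ra$. Testing \eqref{riesz} with $fs_j$ and integrating the term $\la\theta_j,df\ra$ by parts gives \eqref{scalar} for $w_j$, with
\[
a=\operatorname{div}\theta_j-\la\nabla U,\nabla s_j\ra-\frac R4w_j,\qquad
b=\theta_j(\nu)-hw_j+\la(\Phi,0),s_j\ra .
\]
We are in case (N) if $s_j$ lies in the graph, and in case (D) if it is orthogonal to it. If $U\in H^k$, then $a\in H^{k-1}$ and $b\in H^{k-1/2}$, so $U\in H^{k+1}$. By induction, $U$ is smooth up to the boundary.

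Now let $(u',v')\in V$ be smooth and insert \eqref{reilly} in \eqref{riesz}. The two terms containing $\bD$ cancel by \eqref{flip}, and \eqref{green} gives
\begin{align*}
(\Phi,u')_{\dM}&=(Du,Du')_M+(Dv,Dv')_M\\
&=(D^2u,u')_M+(D^2v,v')_M+\big(Dv+\gamma(\nu)Du,\,u'\big)_{\dM}.
\end{align*}
Pairs supported in the interior show that $D^2u=D^2v=0$. Since $u'_{|\dM}$ is arbitrary, it follows that $\Phi=Dv+\gamma(\nu)Du$ along $\dM$. Take $\psi=Dv$ and $\chi=Du$.
\hfill$\square$

\medskip

\noindent{\it Proof of Theorem~\ref{main}:} Extend $\Phi$ and $h_0=\frac{n-1}{2}H_0$ by zero to $\dM\setminus N$, and write $\Phi=\psi+\gamma(\nu)\chi$ as in Lemma~\ref{lem}. The operator $B=\bD-h_0$ is symmetric and $B\Phi=0$, so its quadratic form takes the same value on $\psi$ and on $\Phi-\psi$. With \eqref{flip}, this gives
\begin{equation}\label{key}
(B\psi,\psi)_{\dM}=\big(B\gamma(\nu)\chi,\gamma(\nu)\chi\big)_{\dM}=-\big((\bD+h_0)\chi,\chi\big)_{\dM}.
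\end{equation}
As $\psi$ and $\chi$ are harmonic, \eqref{reilly} turns \eqref{key} into
\begin{multline}\label{squares}
\int_M\Big(|\nabla\psi|^2+|\nabla\chi|^2+\frac R4\big(|\psi|^2+|\chi|^2\big)\Big)\\
+\int_{\dM}\Big((h-h_0)|\psi|^2+(h+h_0)|\chi|^2\Big)=0 .
\end{multline}
Every term is nonnegative and so vanishes. Thus $\psi$ and $\chi$ are parallel, and each is either identically zero or nowhere zero. Since $h+h_0\not\equiv0$, we get $\chi=0$. Hence $\psi=\Phi$ along all of $\dM$, and $\psi$ is nowhere zero. This forces $\dM=N$ and, by \eqref{squares}, $h=h_0$.
\hfill$\square$

\begin{remark}
Under the weaker assumption $|H_0|\leq H$, the terms of \eqref{squares} are still nonnegative. One of $\psi,\chi$ must vanish, since otherwise $h=h_0=-h_0$. So the conclusion of Theorem~\ref{main} holds either for $(\Phi,H_0)$ or for $(\gamma(\nu)\Phi,-H_0)$. Taking $H_0$ constant recovers the bound $|\lambda|\geq\frac{n-1}{2}\min_NH$ of \cite{HMZ} for the eigenvalues of $\bD$ on $N$.
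\end{remark}

\begin{remark}
Let $P^\pm=\frac12(\mathrm{Id}\pm i\gamma(\nu))$ be the MIT projections. The spinors of Lemma~\ref{lem} satisfy $P^\pm(\psi\mp i\chi)=P^\pm\Phi$. The existence statement that \cite{Ra1} takes from the theory of elliptic boundary problems is thus a by-product of the proof above.
\end{remark}

As in \cite[Theorem 3]{Ra1}, solutions of \eqref{de} are supplied by immersions.

\begin{corollary}
Assume $R\geq0$, $H\geq0$ and $H\not\equiv0$. Suppose that a component of $\dM$ has an isometric immersion, inducing the same spin structure, into an $n$-dimensional spin manifold with a nonzero parallel spinor, and that the mean curvature $H_0$ of this immersion satisfies $0\leq H_0\leq H$. Then $M$ has a nonzero parallel spinor, $\dM$ is connected and $H=H_0$.
\end{corollary}

\noindent{\it Proof:} Up to isomorphism, $(\bS,\bD)$ depends only on the metric and the spin structure of the hypersurface \cite{Ba1}. By \eqref{bord}, applied in the target, the parallel spinor restricts to a nonzero solution of \eqref{de}. Now use Theorem~\ref{main}.
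\hfill$\square$

\section{Domains with negative scalar curvature}

We now assume $\widetilde R:=R+n(n-1)\geq0$ and set
\[
\nabla^\pm_X=\nabla_X\pm\frac i2\gamma(X),\qquad
D^\pm=D\mp\frac n2i,\qquad
\bD^\pm=\bD\pm\frac{n-1}{2}i\gamma(\nu).
\]
The nonzero solutions of $\nabla^\pm\psi=0$ are the imaginary Killing spinors with constant $\mp i/2$. Being parallel for a connection, they have no zeros. Let $Q^\pm$ be the form $Q$ with $\nabla^\pm$ and $\widetilde R$ in place of $\nabla$ and $R$. The operators $\bD^\pm$ are symmetric, and \eqref{flip}, \eqref{green} and \eqref{reilly} become
\begin{align}
\big(\bD^\mp\gamma(\nu)\psi,\gamma(\nu)\varphi\big)_{\dM}&=-(\bD^\pm\psi,\varphi)_{\dM},\label{fliph}\\
(\psi,D^\pm\varphi)_M&=(D^\mp\psi,\varphi)_M+(\gamma(\nu)\psi,\varphi)_{\dM},\label{greenh}\\
Q^\pm(\psi,\varphi)&=(D^\pm\psi,D^\pm\varphi)_M+(\bD^\pm\psi,\varphi)_{\dM}.\label{reillyh}
\end{align}
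The first two identities are immediate. The third is the hyperbolic Reilly formula (compare \cite{HMRo}). By polarization it suffices to check it for $\varphi=\psi$. It then follows from \eqref{reilly}, the pointwise identity
\[
|\nabla^\pm\psi|^2-|D^\pm\psi|^2+\frac{n(n-1)}4|\psi|^2=|\nabla\psi|^2-|D\psi|^2\pm(n-1)\operatorname{Re}\la D\psi,i\psi\ra,
\]
and the consequence $2\operatorname{Re}(D\psi,i\psi)_M=(i\gamma(\nu)\psi,\psi)_{\dM}$ of \eqref{green}.

The next result contains \cite[Theorem 7]{Ra1}, where $M$ is assumed to carry a chirality operator. Such an operator always exists in even dimensions. Odd dimensions were reached in \cite{HMRa} through a boundary condition on two copies of the spinor bundle. Here the parity of $n$ plays no role.

\begin{theorem}\label{mainh}
Let $(M^n,g)$ be a compact connected Riemannian spin manifold with smooth boundary, such that $R\geq-n(n-1)$, $H\geq0$ and $H\not\equiv0$. Fix a sign $\pm$. Suppose that on some connected component $N$ of $\dM$ there are a smooth function $H_0$ with $0\leq H_0\leq H$ and a smooth spinor field $\Phi\not\equiv0$ satisfying
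\[
\bD^\pm\Phi=\frac{n-1}{2}H_0\Phi .
\]
Then $\Phi$ is the restriction of an imaginary Killing spinor on $M$ with constant $\mp i/2$, the boundary is connected, and $H=H_0$.
\end{theorem}

\noindent{\it Proof:} Extend $\Phi$ and $h_0=\frac{n-1}2H_0$ by zero. The first two paragraphs of the proof of Lemma~\ref{lem} never use that the connection is metric. They therefore apply to $\nabla^\pm\oplus\nabla^\mp$ and $\widetilde R$, and give a smooth $(u,v)\in V$ with
\[
Q^\pm(u,u')+Q^\mp(v,v')=(\Phi,u')_{\dM}\qquad\text{for all }(u',v')\in V.
\]
Put $\psi=D^\mp v$ and $\chi=D^\pm u$. For smooth $(u',v')\in V$, identities \eqref{fliph}--\eqref{reillyh} yield
\[
(\Phi,u')_{\dM}=(D^\mp\chi,u')_M+(D^\pm\psi,v')_M+\big(\psi+\gamma(\nu)\chi,\,u'\big)_{\dM}.
\]
Hence $D^\pm\psi=D^\mp\chi=0$ and $\Phi=\psi+\gamma(\nu)\chi$. As in \eqref{key}, the symmetry of $\bD^\pm-h_0$ and \eqref{fliph} give
\[
\big((\bD^\pm-h_0)\psi,\psi\big)_{\dM}+\big((\bD^\mp+h_0)\chi,\chi\big)_{\dM}=0 .
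\]
By \eqref{reillyh}, this is \eqref{squares} with $\nabla^\pm\psi$, $\nabla^\mp\chi$ and $\widetilde R$ in place of $\nabla\psi$, $\nabla\chi$ and $R$. So $\nabla^\pm\psi=0$ and $\nabla^\mp\chi=0$, and $h+h_0\not\equiv0$ implies $\chi=0$. Then $\psi$ extends $\Phi$ and has no zeros, whence $\dM=N$ and $h=h_0$.
\hfill$\square$

\end{document}
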